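# On the reductive Borel–Serre compactification: $L^p$-cohomology of arithmetic groups (the exact range of $p$)

Claude

*Autonomous unpublished manuscript*

## Introduction

This article determines the exponents $p$ for which the $L^p$-cohomology of an arithmetic quotient is the cohomology of its reductive Borel–Serre compactification.

Let $G$ be a connected semisimple $\mathbb Q$-group of positive $\mathbb Q$-rank, $X$ its symmetric space, $\Gamma\subset G(\mathbb Q)$ an arithmetic group, and $M=\Gamma\backslash X$. Cohomology is taken over $\mathbb C$. Call $\Gamma$ *small* if it is neat and $\Gamma\cap P\subset P(\mathbb R)^0$ for every $\mathbb Q$-parabolic subgroup $P$, including $G$. Every arithmetic group has a small subgroup of finite index (1.2). No congruence condition is imposed.

**Theorem 1.** *Let $\Gamma$ be small and $1\le p\le\infty$. The canonical mapping*
$$H^\bullet(M^{RBS})\longrightarrow H^\bullet_{(p)}(M)$$
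*is an isomorphism if and only if $p(\Gamma)<p<\infty$, where $p(\Gamma)$ is the rational number (0.1).*

To define $p(\Gamma)$, write the sum of the positive $\mathbb Q$-roots, with multiplicities, as $\sum c_\alpha\alpha$ in terms of the simple ones. Let $P$ be a proper $\mathbb Q$-parabolic subgroup, $\Delta_P$ the set of simple roots occurring in its nilradical $\mathfrak u_P$, and $M_P$ its stratum in $M^{RBS}$. Let $V$ be an irreducible constituent of $H^\bullet(\mathfrak u_P;\mathbb C)$ under the Levi quotient. The split component $A_P$ acts on $V$ by a character $-\sum_{\alpha\in\Delta_P}k_\alpha\alpha$. Call $(P,V)$ an *obstruction* if

- $k_\alpha>0$ for every $\alpha\in\Delta_P$;
- the character $\sum_{\alpha\in\Delta_P}(c_\alpha/2-k_\alpha)\alpha$ of $A_P$ is dominant;
- there is a non-zero $V$-valued $L^2$ harmonic form on $M_P$.

There are finitely many obstructions modulo $\Gamma$. Put
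$$p(\Gamma)=\max\{c_\alpha/k_\alpha:\ (P,V)\text{ an obstruction},\ \alpha\in\Delta_P\},\tag{0.1}$$
and $p(\Gamma)=1$ if there are none.

Theorem 1 sharpens the following result.

**Theorem** (Zucker [Z3, Theorem 1 and (3.1.9)]). *The canonical mapping is an isomorphism for $\max_\alpha c_\alpha<p<\infty$.*

Zucker shows that in this range the sheaf of $L^p$ forms resolves the constant sheaf. That local assertion fails for smaller $p$, because $H^1(\mathfrak u_P;\mathbb C)$ enters the stalks. Any improvement must therefore be global.

The improvement can be large. The absolute simple roots that restrict to $\alpha$ form one Galois orbit, which we identify with the set of complex embeddings of a number field $F_\alpha$. Let $b_\alpha$ be the coefficient of any one of them in the sum of the positive absolute roots, so that $c_\alpha=[F_\alpha:\mathbb Q]\,b_\alpha$. Put $e_\alpha=2$ if $F_\alpha$ contains a CM field, and $e_\alpha=1$ otherwise. Set
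$$b(G)=\max_\alpha e_\alpha b_\alpha .$$

**Theorem 2.** *i) For every arithmetic group $\Gamma$, small or not, the canonical mapping is an isomorphism for $b(G)<p<\infty$.*

*ii) Let $G=R_{F/\mathbb Q}G_1$, with $G_1$ split and almost simple over a number field $F$. There is a small arithmetic group $\Gamma_0$ such that $p(\Gamma)=b(G)$ for all $\Gamma$ of finite index in $\Gamma_0$.*

In case (ii), Zucker's bound is $[F:\mathbb Q]\,b$, where $b=\max b_\alpha$ is listed below. The optimal bound is $2b$ if $F$ contains a CM field, and $b$ if it does not.

| $G_1$ | $A_{n-1}$ | $B_n$ | $C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $b$ | $\lfloor n^2/4\rfloor$ | $n^2$ | $(n-1)(n+2)$ | $(n-2)(n+1)$ | 10 | 42 | 42 | 96 | 270 |

For Hilbert modular varieties, for instance, the isomorphism holds for all $1<p<\infty$. This extreme case has a topological characterization.

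**Theorem 3.** *Let $\Gamma$ be small. The cup product pairing on $H^\bullet(M^{RBS})$ is non-degenerate if and only if $p(\Gamma)=1$.*

Two matters are left open. For groups that are not small we obtain only a sufficient condition on $p$. For general non-split $G$ we do not evaluate (0.1) from root data alone; that is an existence problem for automorphic forms on Levi subgroups.

The proofs draw on earlier work as follows. The local calculation in §2 is Zucker's [Z1], [Z2], [Z3]. We compare $L^p$-cohomology with the weighted cohomology of Goresky, Harder and MacPherson [GHM], which Nair [N] identified with Franke's weighted $L^2$-cohomology. The pairs of §4 correspond to the data indexing Franke's filtration [F]. The vanishing statement (4.1.2) is of the kind supplied by that filtration and by Saper's theory of micro-support [S1], [S2]. For $p=2$, the infinite-dimensionality in (2.2) goes back to Borel and Casselman [BC]. Proposition (3.3.2, i) is a form of the non-vanishing theorem of Rohlfs and Speh [RS]; see also Grobner [Gr]. We include a proof, since we need it for all small groups and need to know where on the boundary a class is detected. The main new point is that the changes in $H^\bullet_{(p)}(M)$ that occur as $p$ decreases can never cancel completely.

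In §1 we set up the weighted complexes, and in §2 we relate them to $L^p$ forms. In §3 we produce cohomology classes with non-zero restriction to the boundary. Theorems 1 and 3 are proved in §4, and Theorem 2 in §5.

## 1. Weighted complexes on the reductive Borel–Serre compactification

Our arguments use induction over Levi quotients. Until (4.3), therefore, $G$ is any connected reductive $\mathbb Q$-group, with its split central component divided out of $X$ and of all split components. The group $\Gamma$ is small. We fix an irreducible algebraic representation $E$ of $G$ over $\mathbb C$, and give the associated flat bundle its usual homogeneous metric.

**(1.1)** *Notation.* Let $\Delta$ be the set of simple $\mathbb Q$-roots and $\rho=\sum\rho_\alpha\alpha$ the half-sum of the positive roots. A parabolic subgroup $P$, always over $\mathbb Q$, has unipotent radical $U_P$, Levi quotient $L_P$ and split component $A_P$. The set $\Delta_P\subset\Delta$ gives a basis of $\mathfrak a_P^*$, and we write $\nu=\sum_{\Delta_P}\nu_\alpha\alpha$. The restriction of $\rho$ to $\mathfrak a_P$ is $\rho_P$. The stratum $M_P$ is the arithmetic quotient attached to $L_P$, and its closure is $M_P^{RBS}$.

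Let $C_P=\wedge^\bullet\mathfrak u_P^*\otimes E$ be the Lie algebra complex. We use shifted weights: the subcomplex $C_{P,\nu}$ of *weight* $\nu$ is the one on which $A_P$ acts by $\nu-\rho_P$. For $t\in\mathbb R$ put $C_P^t=C_{P,t\rho_P}$.

As a complex of $L_P$-modules, $C_P$ is the sum of $H^\bullet(\mathfrak u_P;E)$ and a contractible complex. The irreducible summands of $H^\bullet(\mathfrak u_P;E)$ will be called *constituents*. For $Q\subset P$, Kostant's theorem gives
$$H^\bullet(\mathfrak u_Q;E)\simeq H^\bullet(\mathfrak u_Q/\mathfrak u_P;H^\bullet(\mathfrak u_P;E)).$$
Suppose that a weight $\nu\in\mathfrak a_Q^*$ restricts to $t\rho_P$. The corresponding weight and half-sum for $L_P$ are $\nu-t\rho_P$ and $\rho_Q-\rho_P$. Hence
$$\nu-t\rho_Q\ \text{ is the same whether it is computed for $G$ or for $L_P$.}\tag{1.1.1}$$

By van Est's theorem, restriction to the Borel–Serre face of $P$ is a mapping
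$$r_P:H^\bullet(M;E)\to H^\bullet((\Gamma\cap P)\backslash X;E)\simeq H^\bullet(M_P;C_P).$$
Its component in $H^\bullet(M_P;C_P^t)$ is denoted $r_P^t$.

**(1.2)** *Small groups.* Smallness passes to subgroups and to the induced arithmetic subgroups of the $L_P$. It implies that every $M_P$ is orientable. The principal congruence subgroups of level at least 3 in $SL_n(\mathbb Z)$ are small.

An arithmetic subgroup of a semisimple group has a small normal subgroup of finite index. To see this we may take $G$ simply connected. Then $[P,P](\mathbb R)$ is connected, so $P(\mathbb R)^0$ is the inverse image of the identity component of the real torus $(P/[P,P])(\mathbb R)$. By Chevalley's theorem [Ch], every arithmetic subgroup of a torus contains a congruence subgroup. So the condition at $P$ holds at sufficiently deep level. Only finitely many conjugacy classes of $P$ need be considered.

**(1.3)** *Coordinates at the boundary.* A point of $M_Q$ has a base of neighborhoods whose intersections with $M$ are
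$$Y=N_Q\times O\times(T,\infty)^{\Delta_Q}.$$
Here $N_Q=(\Gamma\cap U_Q)\backslash U_Q(\mathbb R)$, $O$ is a coordinate cube in $M_Q$, and the last coordinates are $x_\alpha=\log a^\alpha$ for $a\in A_Q$.

Use left-invariant frames on $U_Q$ for its forms and for $E$. A form on $Y$ then becomes a sum $\omega=\sum\omega_\nu$, where $\omega_\nu$ is a form on $O\times(T,\infty)^{\Delta_Q}$ whose values are functions $N_Q\to C_{Q,\nu}$. A vector of weight $\nu$ has length comparable to $a^{\rho-\nu}$, and the volume density is $a^{-2\rho}$. Thus
$$\|\omega\|_p\asymp\sum_\nu\Big\|\exp\Big(\sum_\alpha(t\rho_\alpha-\nu_\alpha)x_\alpha\Big)\,\omega_\nu\Big\|_p,\qquad t=1-\frac2p,\tag{1.3.1}$$
where the norms on the right refer to a product metric.

**(1.4)** *The complexes.* A smooth form on $M$ is *special* if, near each point of each $M_Q$, it is $U_Q$-invariant and involves none of the $x_\alpha$ or $dx_\alpha$. Special forms compute $H^\bullet(M;E)$. On them, $r_P$ and $r_P^t$ are chain mappings to special forms on $M_P$. Special functions have bounded differentials and provide partitions of unity on $M^{RBS}$.

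Let $W_{>t}(M;E)$ consist of the special forms for which, near each point of each $M_Q$, only those $\omega_\nu$ occur with $\nu_\alpha>t\rho_\alpha$ for all $\alpha\in\Delta_Q$. Define $W_{\ge t}$ likewise. Denote their cohomology, all degrees together, by $H_{>t}$ and $H_{\ge t}$. For small $\varepsilon>0$,
$$W_{>t}=W_{\ge t+\varepsilon}=W_{>t+\varepsilon},\qquad W_{\ge t}=W_{>t-\varepsilon}.$$

These are weighted complexes in the sense of [GHM]. By that paper they are the sections of complexes of fine sheaves, their cohomology is finite-dimensional, and integration gives a perfect pairing
$$H_{>t}(M;E)\times H_{\ge-t}(M;E^*)\to\mathbb C.\tag{1.4.1}$$

For $E=\mathbb C$, the forms in $W_{\ge1}$ are those locally pulled back from the strata. They resolve the constant sheaf, so $H_{\ge1}=H^\bullet(M^{RBS})$. They are bounded, and their inclusion among the $L^p$ forms induces the canonical mapping of Theorem 1.

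**(1.5)** *Walls.* For a weight $\nu$ at $Q$, put $I(\nu)=\{\alpha\in\Delta_Q:\nu_\alpha=t\rho_\alpha\}$. Let $\mathrm{Fil}_k\subset W_{\ge t}$ be defined by the vanishing, near every boundary point, of all $\omega_\nu$ with $|I(\nu)|>k$. Then $\mathrm{Fil}_0=W_{>t}$. For $k\ge1$ the mappings $r_P^t$ give
$$\mathrm{Fil}_k/\mathrm{Fil}_{k-1}\simeq\bigoplus_{|\Delta_P|=k}W_{>t}(M_P;C_P^t),\tag{1.5.1}$$
with $P$ taken modulo $\Gamma$. Indeed, it suffices to check this on stalks. At a point of $M_Q$, (1.1.1) shows that the summand of $P\supset Q$ consists of the $\omega_\nu$ with $I(\nu)=\Delta_P$.

**(1.5.2) Definition.** The number $t$ is a *wall* for $(M,E)$ if $H_{>t}(M_P;C_P^t)\ne0$ for some proper $P$.

There are finitely many walls. If $t$ is not one of them, $H_{>t}\to H_{\ge t}$ is an isomorphism.

## 2. $L^p$-cohomology

We use the complex of measurable $L^p$ forms whose distributional differential is $L^p$. For $p<\infty$ it has the same cohomology as its smooth subcomplex, by regularization [GT, §12]. In (2.1) and (2.2), $1<p<\infty$ and $t=1-2/p$. By (1.3.1), the forms in $W_{>t}$ are $L^p$.

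**(2.1)** *Off the walls.*

**(2.1.1) Proposition.** *If $t$ is not a wall, then $H_{>t}(M;E)\to H^\bullet_{(p)}(M;E)$ is an isomorphism.*

*Proof.* We first work on a set $Y$ as in (1.3). Choose rational subgroups $U_Q=U_0\supset U_1\supset\cdots$ with one-dimensional quotients and $[U_Q,U_i]\subset U_{i+1}$. Averaging over them splits the $L^p$ complex. One summand consists of the $U_Q$-invariant forms. For each $i$ there is another, in which the coefficient functions are $U_{i+1}$-invariant and have mean zero over $U_i$.

Consider the latter summand. Choose $Z\in\mathfrak u_i$ so that $\exp Z$ generates the lattice in $U_i/U_{i+1}$. Cartan's formula reads
$$d\iota_Z+\iota_Zd=Z_N+Z_C,$$
where $Z_N$ differentiates the coefficient functions on the right and $Z_C$ is the nilpotent action on $C_Q$. The operators $\iota_Z$ and $Z_C$ raise weights, so they are bounded by (1.3.1). On our summand, right translation $R(\exp sZ)$ has period 1 and mean zero, and commutes with $d$ and $Z_C$. Hence $Z_N$ has the bounded inverse $\int_0^1sR(\exp sZ)\,ds$. It follows that $\iota_Z(Z_N+Z_C)^{-1}$ is a bounded contracting homotopy.

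The invariant forms split into subcomplexes according to $\nu$. Suppose that $\nu_\alpha<t\rho_\alpha$ for some $\alpha$. Then integration in $x_\alpha$ from $\infty$ contracts the $\nu$-summand. If instead $\nu_\alpha>t\rho_\alpha$, integrate from a base point that is averaged over a compact interval. This retracts the summand onto the forms involving neither $x_\alpha$ nor $dx_\alpha$. Both homotopies are bounded, by (1.3.1) and Young's inequality for a decaying exponential.

The $L^p$ sheaf on $M^{RBS}$ is therefore quasi-isomorphic to the following fine subsheaf $\mathcal B$. A germ at a point of $M_Q$ lies in $\mathcal B$ if

- it is $U_Q$-invariant;
- only those $\omega_\nu$ occur with $\nu_\alpha\ge t\rho_\alpha$ for all $\alpha\in\Delta_Q$;
- $\omega_\nu$ involves $x_\alpha$ and $dx_\alpha$ only for $\alpha\in I(\nu)$.

These conditions persist at nearby points. Filter $\mathcal B$ by $|I(\nu)|$, as in (1.5). The first step is the sheaf of $W_{>t}$. The other graded pieces are sums of sheaves $\mathcal B_P$ on $M_P^{RBS}$, given by the components with $I(\nu)=\Delta_P$.

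Using a special partition of unity, construct functions $h_\alpha$ on $M$ with the following property. Near each point of each $M_Q$, the function $h_\alpha-x_\alpha$ is special if $\alpha\in\Delta_Q$, and $h_\alpha$ is special if $\alpha\notin\Delta_Q$. Let $\mathcal T_P$ be the complex of germs at $(\infty,\dots,\infty)$ of the $L^p$ complex of $\mathbb R^{\Delta_P}$. With $h=(h_\alpha)_{\alpha\in\Delta_P}$, the rule $\eta\otimes\phi\mapsto h^*\eta\wedge\phi$ maps the sheaf of
$$\mathcal T_P\otimes W_{>t}(M_P;C_P^t)$$
to $\mathcal B_P$. By the Poincaré lemma in the cube $O$, this is a quasi-isomorphism on stalks. The sheaves are fine and the space is compact. So the sections of $\mathcal B_P$ have cohomology $H^\bullet(\mathcal T_P)\otimes H_{>t}(M_P;C_P^t)$, which is zero by hypothesis. $\square$

**(2.2)** *On the walls.*

**(2.2.1) Proposition.** *If $t$ is a wall, then $H^\bullet_{(p)}(M;E)$ is infinite-dimensional.*

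*Proof.* Choose $P$ minimal such that $H_{>t}(M_P;V)\ne0$ for some constituent $V$ of weight $t\rho_P$. Then $P$ is proper, and $t$ is not a wall for $(M_P,V)$. By (2.1.1), $H^\bullet_{(p)}(M_P;V)$ is non-zero and finite-dimensional, so the exact forms are a closed subspace. Let $p'$ be the conjugate exponent. The Hahn–Banach theorem gives closed forms $\phi\in L^p$ and $\psi\in L^{p'}$ on $M_P$, with values in $V$ and $V^*$, such that $\int\phi\wedge\psi=1$.

Realize $V$ by cocycles of weight $t\rho_P$. By Poincaré duality for $\mathfrak u_P$, realize $V^*$ by cocycles of weight $-t\rho_P$ in $\wedge^\bullet\mathfrak u_P^*\otimes E^*$. Let $\kappa_n$ be compactly supported cut-off functions on $M_P$ tending to 1, with $|d\kappa_n|\le1/n$. Put $r=|\Delta_P|$, and fix a non-zero real $f\in C_c^\infty(\mathbb R^r)$. Define
$$u_n=n^{-r/p}f\Big(\frac{x-y_n}{n}\Big)\kappa_n\phi,\qquad v_n=n^{-r/p'}f\Big(\frac{x-y_n}{n}\Big)\kappa_n\psi\wedge\bigwedge_{\alpha\in\Delta_P}dx_\alpha .$$
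If the coordinates of $y_n$ grow fast enough, these are forms on $M$ with disjoint supports. The exponential factors in (1.3.1) equal 1 for them, and by homogeneity that estimate is uniform along $M_P$. Thus $\|u_n\|_p$ and $\|v_n\|_{p'}$ are bounded, $\|du_n\|_p$ and $\|dv_n\|_{p'}$ tend to 0, and $\int u_n\wedge v_n$ has a non-zero limit.

If the cohomology were finite-dimensional, $d$ would have closed range. We could then write $u_n=dw_n+z_n+o(1)$, with $w_n$ bounded in $L^p$ and $z_n$ bounded in a fixed finite-dimensional space. This gives $\int u_n\wedge v_n\to0$, a contradiction. $\square$

**(2.3)** *The endpoints.*

**(2.3.1) Proposition.** *If $M$ is non-compact, then $H^\bullet_{(1)}(M)$ and $H^\bullet_{(\infty)}(M)$ are infinite-dimensional.*

*Proof.* Let $h\ge1$ be a smooth proper function with bounded differential. The forms $d(h^s)$, $0<s\le1$, give independent classes in $H^1_{(\infty)}(M)$.

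Suppose the top $L^1$-cohomology were finite-dimensional. Then $d$ has closed range in top degree. So every $L^1$ top form $\eta$ of integral zero is $d\beta$ with $\|\beta\|_1\le C\|\eta\|_1$. For $f\in C_c^\infty(M)$ this gives $|\int f\eta|\le C\|df\|_\infty\|\eta\|_1$. The oscillation of $f$ is then at most $2C\|df\|_\infty$, which is impossible since $M$ has infinite diameter. $\square$

## 3. Harmonic forms and their restrictions to the boundary

Write $G^\circ$ for the identity component of the subgroup of $G(\mathbb R)$ on which all rational characters have absolute value 1. Since $\Gamma$ is small, it lies in $G^\circ$, and likewise for each $L_P$. Fix a Cartan involution $\theta$ of $G^\circ$, with fixed group $K$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Modules are $(\mathfrak g,K)$-modules, and induction is normalized.

**(3.1)** *Facts from representation theory.* Let $\mathfrak h=\mathfrak t\oplus\mathfrak a$ be a $\theta$-stable Cartan subalgebra. Let $\chi\in\mathfrak h_{\mathbb C}^*$ represent the infinitesimal character of $E^*$; it is regular and integral.

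A *principal series of type* $(\mathfrak h,\chi)$ is a module induced from a real parabolic subgroup $M'A'N'$ with $A'=\exp\mathfrak a$. The inducing data are a discrete series representation of $M'$ with Harish-Chandra parameter $\chi|_{\mathfrak t}$, and the character $\chi|_{\mathfrak a}$. Call it *standard* if $\langle\chi-\theta\chi,\beta^\vee\rangle\le0$ for all roots $\beta$ in $\mathfrak n'$. Call a root $\beta$ *critical* if $\langle\chi,\beta^\vee\rangle$ and $\langle\chi,\theta\beta^\vee\rangle$ have opposite signs.

We use the following results.

a) A principal series with no critical root is irreducible [SV, Theorem 6.19]. This applies also to Levi subgroups of $G^\circ$.

b) A standard principal series has a unique irreducible submodule. That submodule determines the type up to $K$-conjugacy. This is the Langlands classification at regular infinitesimal character; see [SV, §2].

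c) An irreducible unitary module $\pi$ with the infinitesimal character of $E^*$ is a module $A_{\mathfrak q}(\lambda)$ [SR]. Here $\mathfrak q=\mathfrak s\oplus\mathfrak v$ is a $\theta$-stable parabolic subalgebra with nilradical $\mathfrak v$, and $\lambda$ is the highest weight of $E^*$. The lowest degree in which $H^\bullet(\mathfrak g,K;\pi\otimes E)$ is non-zero is $j(\pi)=\dim(\mathfrak v\cap\mathfrak p_{\mathbb C})$ [VZ, Theorem 5.5]. By [VZ, Theorem 6.16], $\pi$ embeds in a standard principal series whose type has $\mathfrak h\subset\mathfrak s$ and
$$\chi=\chi_0+\rho_{\mathfrak s}.$$
Here $\rho_{\mathfrak s}$ is the half-sum of a positive system of $\mathfrak s$. The weight $\chi_0=\lambda+\rho(\mathfrak v)$ is fixed by $\theta$ and orthogonal to the roots of $\mathfrak s$.

d) Every principal series $J$ of the type in (c) satisfies
$$\operatorname{Hom}_K(\wedge^i\mathfrak p,J\otimes E)=0\qquad\text{for }i<j(\pi).$$

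To derive (d), let $z\in i\mathfrak t$ define $\mathfrak q$. By [V, Theorem 8.2.4], $J$ has the same character as a module cohomologically induced along $\mathfrak q$ from a principal series on which $z$ acts by $\lambda(z)$. By the generalized Blattner formula [V, Theorem 6.3.12], the largest eigenvalue of $z$ on each $K$-type of $J$ is at least $(\lambda+2\rho(\mathfrak v\cap\mathfrak p_{\mathbb C}))(z)$. For $i<j(\pi)$, all eigenvalues of $z$ on $\wedge^i\mathfrak p\otimes E^*$ are smaller than this.

**(3.2)** *Unitary submodules of induced modules.* For a module $\sigma$ of $L_P^\circ$ and $\mu\in\mathfrak a_P^*$, let $\operatorname{Ind}(\sigma,\mu)$ be the module induced from $L_P^\circ A_PU_P$.

**(3.2.1) Lemma.** *Let $P$ be proper, $\sigma$ irreducible and unitary, and $s>0$. Suppose that $J=\operatorname{Ind}(\sigma,-s\rho_P)$ contains an irreducible unitary module $\pi$ with the infinitesimal character of $E^*$. Then $\operatorname{Hom}_K(\wedge^i\mathfrak p,J\otimes E)=0$ for $i<j(\pi)$.*

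*Proof.* The infinitesimal character of $\sigma$ is that of an algebraic representation of $L_P$, so (c) applies to $\sigma$. Let $\mathfrak s$ and $\chi_0$ be its data. Embed $\sigma$ in a standard principal series of $L_P^\circ$, with unipotent group $N_1$. Induction in stages embeds $J$ in a finite sum of principal series of $G^\circ$. They have unipotent group $N'=N_1U_P$ and a common type $(\mathfrak h,\chi)$, where
$$\chi=\chi_0+\rho_{\mathfrak s}-s\rho_P .$$

We claim that $\langle\chi-\theta\chi,\beta^\vee\rangle<0$ for every critical root $\beta$ in $\mathfrak n'$. For a critical root this number is non-zero, with the sign of $\langle\chi,\beta^\vee\rangle$. The claim therefore holds in $\mathfrak n_1$, by standardness.

Let $\beta$ occur in $\mathfrak u_P$, and order the roots of $\mathfrak g$ by $\chi$. The simple roots $\gamma$ of $\mathfrak s$ satisfy $\langle\chi,\gamma^\vee\rangle=1$, so they are simple for $\mathfrak g$. Hence the Weyl group of $\mathfrak s$ permutes the positive roots outside $\mathfrak s$. The average of $\chi$ under that group is $\chi'=\chi_0-s\rho_P$. It follows that $\chi'$ has the same signs as $\chi$ on $\beta^\vee$ and on $\theta\beta^\vee$. But
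$$\langle\chi',\beta^\vee\rangle-\langle\chi',\theta\beta^\vee\rangle=-2s\langle\rho_P,\beta^\vee\rangle<0.$$
If $\beta$ is critical, the negative sign must therefore be the one on $\beta^\vee$. This proves the claim.

Now join $N'$ by a minimal gallery of chambers in $\mathfrak a$ to a chamber for which the series are standard. Each root of $\mathfrak n'$ that changes sign along the gallery has $\langle\chi-\theta\chi,\beta^\vee\rangle\ge0$, so it is not critical. At each step, the two principal series of the Levi subgroup belonging to the common wall are irreducible by (a). They have the same character, so they are isomorphic.

All our principal series are thus isomorphic to standard ones. One of them contains $\pi$. By (b), $(\mathfrak h,\chi)$ is the type of $\pi$, and (d) applies to all of them. $\square$

**(3.3)** *Square-integrable harmonic forms.* Let $\mathcal H(M;E)$ be the space of $L^2$ harmonic forms. By [BG] and [BW, II.3.1],
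$$\mathcal H^j(M;E)=\bigoplus_\pi H^j(\mathfrak g,K;\pi\otimes E)=\bigoplus_\pi\operatorname{Hom}_K(\wedge^j\mathfrak p,\pi\otimes E).$$
The sum runs over the irreducible summands of the space of square-integrable automorphic forms on $\Gamma\backslash G^\circ$ with the infinitesimal character of $E^*$. Call a harmonic $j$-form *lowest* if it involves only summands with $j(\pi)=j$. Each $\pi$ carries a non-zero lowest form.

Let $\varphi$ be any automorphic form with this infinitesimal character. By regularity, the center of the enveloping algebra of $L_Q$ acts semisimply on the constant term $\varphi_Q$. So $\varphi_Q=\sum_\mu a^{\mu+\rho_Q}\varphi_{Q,\mu}$, with real *exponents* $\mu\in\mathfrak a_Q^*$ and no logarithms. The standard growth estimate [La, §5], [MW, I.4.1, I.4.11] shows that $\varphi$ is $L^q$, for $1<q<\infty$, provided that
$$\mu_\alpha<-(1-2/q)\rho_\alpha\quad\text{for all $Q$, all exponents $\mu$ along $Q$, and all }\alpha\in\Delta_Q.\tag{3.3.1}$$
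For $q=2$ this condition is also necessary. By transitivity of constant terms, it suffices to test maximal $Q$.

**(3.3.2) Proposition.** *i) A non-zero lowest form has a non-zero class in $H^\bullet(M;E)$. In particular, if $\mathcal H(M;E)\ne0$, its image in $H^\bullet(M;E)$ is non-zero.*

*ii) Suppose that some element of $\mathcal H(M;E)$ fails to be $L^q$ for some $q<\infty$. Then $r_P^s[\omega]\ne0$ for some $\omega\in\mathcal H(M;E)$, some proper $P$, and some $s<1$.*

*Proof.* We use induction on $|\Delta|$. Let $\omega\ne0$ be a lowest $j$-form, and $\Pi$ the module generated by its coefficients. If $\Pi$ is cuspidal, then $[\omega]\ne0$ by Borel's injectivity theorem for cuspidal cohomology [B, 5.5].

Otherwise, let $s$ be the least number such that $-s\rho_P$ is an exponent of $\Pi$ along some maximal $P$, and fix such a $P$. Then $s>0$. Every exponent $\mu$ of $\Pi$, along any $Q$, satisfies $\mu_\alpha\le-s\rho_\alpha$. By (1.1.1), the exponents of the functions $\varphi_{P,-s\rho_P}$ on $L_P^\circ$ satisfy the same inequalities for $L_P$. So these functions are square-integrable. They generate a semisimple unitary module $\Sigma$, and we obtain a non-zero morphism
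$$\Pi\to J=\operatorname{Ind}(\Sigma,-s\rho_P).$$
Its projection to the module induced from each irreducible summand of $\Sigma$ is non-zero. By (3.2.1), $J\otimes E$ has no cochains in degree less than $j$. The image $\omega'$ of $\omega$ is a non-zero cocycle, so its class is non-zero.

By [BW, III.3.3], $H^\bullet(\mathfrak g,K;J\otimes E)$ is the tensor product of $\wedge^\bullet\mathfrak a_P^*$ with
$$\bigoplus_VH^{\bullet-\deg V}(\mathfrak l_P^\circ,K\cap L_P^\circ;\Sigma\otimes V),$$
where $V$ runs over the constituents of weight $s\rho_P$. This cohomology vanishes below degree $j$. Hence $[\omega']$ has no component of positive degree in $\mathfrak a_P^*$, and its components are lowest forms $\phi_V\in\mathcal H(M_P;V)$, not all zero.

Consider the part of the constant term of $\omega$ with exponent $\mu$ and weight $\nu$. It is closed, and translation along $A_P$ multiplies it by $a^{\mu+\nu}$. By Cartan's formula it is exact unless $\nu=-\mu$. Therefore $r_P^s[\omega]=\sum_V[\phi_V]$, which is non-zero by induction. This proves (i).

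For (ii), choose a summand $\pi$ that is not contained in $L^q$, and apply the argument to its lowest form. The module $\pi$ is not cuspidal, and (3.3.1) gives $s\le1-2/q<1$. $\square$

(3.3.3) *Remark.* Connectedness is essential in (i). For $PGL_2(\mathbb Z)$ with the orientation character as coefficients, the area form is harmonic and square-integrable, but all the cohomology vanishes. This is the reason for assuming that $\Gamma$ is small.

**(3.4)** *Weight zero.*

**(3.4.1) Proposition.** *Let $P$ be proper, and let $V$ be a constituent of weight $0$ with $\mathcal H(M_P;V)\ne0$. Then $r_P^0$ is non-zero on $H_{\ge0}(M;E)$.*

*Proof.* By (3.3.2), choose $\phi\in\mathcal H(M_P;V)$ with $[\phi]\ne0$. Its coefficients generate a module $\Sigma$. Realizing $V$ by cocycles, regard $\phi$ as a cocycle with values in $\operatorname{Ind}(\Sigma,0)\otimes E$.

For $f\in\operatorname{Ind}(\Sigma,0)$, let $\mathcal E(f,\lambda)$ be the Eisenstein series of $a^\lambda f$. We use two standard facts.

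- The series is holomorphic at $\lambda=0$ and defines a morphism of modules there [La, §7].
- Its constant term along $Q$ is a sum over Bruhat double cosets. The term with minimal representative $w$ has exponents $w(\lambda+\mu)|_{\mathfrak a_Q}$, where $\mu$ is $0$ or an exponent of $\Sigma$. For $Q=P$, the trivial coset contributes $a^\lambda f$. See the constant term formula in [BL]; the unfolding that proves it is the same for every arithmetic group.

Applying $\mathcal E(\cdot,0)$ to $\phi$ gives a closed form $\omega$ on $M$. Each $\mu$ above is a non-positive combination of positive roots of $L_P$, and $w$ keeps those roots positive. So all exponents of $\omega$ have non-positive coefficients. By (3.3.1), $\omega$ is $L^q$ for every $q<2$. By (2.1.1), its class comes from $H_{\ge0}$.

Write $\chi+\lambda$ for the normalized infinitesimal character of $a^\lambda f$ for $L_P$. Since $\chi$ is regular for $G$, its Weyl translates give infinitesimal characters of $L_P$ that remain distinct for $\lambda$ near 0. The projection of $\mathcal E(f,\lambda)_P$ to the $(\chi+\lambda)$-eigenspace is therefore holomorphic there. That projection has exponent $\lambda$, which for generic $\lambda$ occurs only in the trivial coset. So it equals $a^\lambda f$, also at $\lambda=0$.

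Thus the coefficients of $\omega_P-\phi$ have infinitesimal characters other than that of $V^*$. By Wigner's lemma they contribute nothing to $H^\bullet(M_P;V)$. The $V$-component of $r_P^0[\omega]$ is then $[\phi]\ne0$. $\square$

## 4. Proofs of Theorems 1 and 3

We first locate the walls, and then show that what appears at a wall can be detected on a boundary face.

**(4.1)** *Slopes.* A *pair* for $(M,E)$ consists of a parabolic subgroup $P$ and a constituent $V$ of $H^\bullet(\mathfrak u_P;E)$ with two properties: $\mathcal H(M_P;V)\ne0$, and the weight $\nu$ of $V$ is dominant or antidominant. Dominance means $\langle\nu,\alpha\rangle\ge0$ for $\alpha\in\Delta_P$. We allow $P=G$; the other pairs are *proper*.

The ratios $\nu_\alpha/\rho_\alpha$ are all non-negative or all non-positive. The *slope* of the pair is the one of largest absolute value. It is $0$ if $P=G$. In this subsection, $[0,t]$ denotes the segment from $0$ to $t$, whatever the sign of $t$.

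**(4.1.1) Lemma.** *i) Let $P$ be proper and $V$ a constituent of weight $t\rho_P$. A pair for $(M_P,V)$ with slope in $[0,t]$ is a proper pair for $(M,E)$ of slope $t$.*

*ii) Every pair for $(M,E)$ of slope $t\ne0$ arises in this way from a pair with slope in $[0,t]$ different from $t$.*

*Proof.* Take $t\ge0$; the other case is obtained by reversing inequalities. Let the pair be $(Q,V')$, of weight $\nu$ for $G$. In (i), (1.1.1) gives
$$\nu=t\rho_Q-\sum_{\beta\in\Delta_Q\setminus\Delta_P}m_\beta\beta,\qquad m_\beta\ge0.$$
Dominance on $\Delta_Q\setminus\Delta_P$ is dominance for $L_P$. For $\alpha\in\Delta_P$ we have $\langle\rho_Q,\alpha\rangle>0$ and $\langle\beta,\alpha\rangle\le0$, so $\langle\nu,\alpha\rangle\ge0$. The displayed formula shows that the slope is $t$.

For (ii), define $P\supset Q$ by $\Delta_P=I(\nu)$, and let $V$ be the constituent from which $V'$ arises. The same formula then holds with all $m_\beta>0$. $\square$

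**(4.1.2) Proposition.** *i) Every wall is the slope of a proper pair.*

*ii) If no pair has slope in $[0,t]$, then $H_{>t}(M;E)=0$.*

*Proof.* We use induction on $|\Delta|$. Assertion (i) follows from (4.1.1, i) and assertion (ii) for the $M_P$.

Under the hypothesis of (ii), there is consequently no wall in $[0,t]$. By (1.5) and (2.1.1),
$$H_{>t}\simeq H_{>0}\simeq H^\bullet_{(2)}(M;E).$$
The last space is finite-dimensional, so it equals $\mathcal H(M;E)$. This is zero, since otherwise $(G,E)$ would be a pair of slope 0. $\square$

**(4.2)** *Detection on the boundary.*

**(4.2.1) Proposition.** *Let $t\le0$.*

*i) If some pair has slope $s$ with $t\le s\le0$, then $H_{\ge t}(M;E)\to H^\bullet(M;E)$ is non-zero.*

*ii) If some proper pair has slope $t$, then for some proper $P$ the mapping*
$$r_P^t:H^\bullet(W_{\ge t}/W_{>t})\to H^\bullet(M_P;C_P^t)$$
*is non-zero.*

*Proof.* Again we use induction on $|\Delta|$. For $t=0$, both assertions follow from (3.3.2, i) and (3.4.1).

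Let $t<0$ in (ii). Consider the proper $P$ for which there is a constituent $V$ of weight $t\rho_P$ such that $(M_P,V)$ has a pair with slope in $(t,0]$. Such $P$ exist by (4.1.1, ii). Choose one with $k=|\Delta_P|$ least. By (1.5.1) and (4.1.2, ii), applied at $t+\varepsilon$, the complex $\mathrm{Fil}_{k-1}/\mathrm{Fil}_0$ is acyclic. So $H^\bullet(\mathrm{Fil}_k/\mathrm{Fil}_0)$ maps onto $H_{>t}(M_P;C_P^t)$. By (i) for $M_P$, the latter has non-zero image in $H^\bullet(M_P;C_P^t)$. This proves (ii).

For (i), it suffices to treat the case where $t$ is the largest non-positive slope, and we may suppose $t<0$. Then $H_{>t}=0$ by (4.1.2, ii), so $H_{\ge t}=H^\bullet(W_{\ge t}/W_{>t})$. By (ii), some class in this space has non-zero restriction to a face. Its image in $H^\bullet(M;E)$ is therefore non-zero. $\square$

**(4.3)** *Theorem 3.* From now on $G$ is semisimple of positive $\mathbb Q$-rank and $E=\mathbb C$. Let $S$ be the finite set of slopes of proper pairs that lie in $(-1,1)$. It contains all walls in that interval. Poincaré duality for $\mathfrak u_P$ and the Hodge star on $M_P$ turn a pair of weight $\nu$ into one of weight $-\nu$. Hence $S=-S$.

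In the notation of the Introduction, $\nu_\alpha/\rho_\alpha=1-2k_\alpha/c_\alpha$. The obstructions are thus exactly the proper pairs with slope in $[0,1)$. So $p(\Gamma)=1$ precisely when $S$ is empty, and otherwise
$$1-2/p(\Gamma)=\max S.\tag{4.3.1}$$

**(4.3.2) Proposition.** *If $H_{\ge1}\to H_{>-1}$ is surjective, then $S$ is empty.*

*Proof.* For $s<1$ and $P$ proper, $r_P^s$ vanishes on $W_{\ge1}$. By hypothesis it then vanishes on $H_{>-1}$, which receives $H_{\ge0}$ and $\mathcal H(M;\mathbb C)$. By (3.4.1), $0\notin S$. By (3.3.2, ii), every $L^2$ harmonic form is $L^q$ for all $q<\infty$.

Suppose that $S$ is non-empty, and let $s$ be its least positive element. There is no wall in $[0,s)$, so
$$H_{\ge s}\simeq H^\bullet_{(2)}(M)=\mathcal H(M;\mathbb C).$$
Also $H_{>s}\simeq H^\bullet_{(q)}(M)$ when $1-2/q$ is slightly larger than $s$. Since the harmonic forms are $L^q$, the mapping $H_{>s}\to H_{\ge s}$ is surjective. By (1.4.1), $H_{>-s}\to H_{\ge-s}$ is injective.

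Every class in $H^\bullet(W_{\ge-s}/W_{>-s})$ therefore lifts to $H_{\ge-s}$. By (4.2.1, ii), some $r_P^{-s}$ is non-zero on $H_{\ge-s}$, and so on $H_{>-1}$. This is a contradiction. $\square$

By (1.4.1), $H_{>-1}$ is the dual of $H_{\ge1}=H^\bullet(M^{RBS})$, and the mapping in (4.3.2) is the one defined by the cup product pairing. If that pairing is non-degenerate, $S$ is empty. Conversely, if $S$ is empty there is no wall in $(-1,1)$, and the mapping is an isomorphism. Theorem 3 is proved.

**(4.4)** *Theorem 1.* By (2.3.1) we may assume $1<p<\infty$. Put $t=1-2/p$.

If $p>p(\Gamma)$, there is no wall in $[t,1)$. Then (1.5) and (2.1.1) give
$$H^\bullet(M^{RBS})=H_{\ge1}\simeq H_{>t}\simeq H^\bullet_{(p)}(M).$$

Now let $p\le p(\Gamma)$, so that $S$ is non-empty and $t\le\max S$. Suppose that the canonical mapping is an isomorphism. By (2.2.1), $t$ is not a wall. So $H_{\ge1}\to H_{\ge t}$ is an isomorphism. By duality, so is
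$$H_{>-t}\longrightarrow H_{>-1}.\tag{4.4.1}$$

If $t<0$, then (4.4.1) factors through $H_{\ge t}$. Hence $H_{\ge1}\simeq H_{\ge t}\to H_{>-1}$ is surjective, contrary to (4.3.2).

If $t\ge0$, let $s$ be the least element of $S$ with $s\ge t$. There is no wall in $(-s,-t]$, so (4.4.1) shows that $W_{>-1}/W_{>-s}$ is acyclic. Each $r_P^{-s}$, for $P$ proper, is defined on all special forms and vanishes on $W_{>-s}$. On $W_{\ge-s}/W_{>-s}$ it therefore factors through this acyclic complex, and induces zero in cohomology. Since $-s\in S$, this contradicts (4.2.1, ii).

Theorem 1 is proved.

**(4.5)** *An example.* Let $\Gamma(n)$ be the principal congruence subgroup of level $n\ge3$ in $SL_3(\mathbb Z)$. Here $c_\alpha=2$. A Borel subgroup gives no obstruction, since $w\rho$ is dominant only for $w=1$. For $P$ maximal, the only candidate is $V=H^1(\mathfrak u_P;\mathbb C)$, with $k_\alpha=1$. By the Eichler–Shimura isomorphism, $\mathcal H(M_P;V)$ is given by the cusp forms of weight 3 for the principal congruence subgroup of level $n$ in $SL_2(\mathbb Z)$. These exist exactly when $n\ge4$. Thus
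$$p(\Gamma(3))=1,\qquad p(\Gamma(n))=2\quad(n\ge4).$$
So the exact range does depend on the level, and cannot be read from $G$ alone.

## 5. Proof of Theorem 2

**(5.1)** *The upper bound.* We use central units, as Harder does for $GL_2$ in [H]. Let $\Gamma$ be small, $(P,V)$ an obstruction, and $\alpha\in\Delta_P$.

Take a suitable multiple, say by $n$, of the fundamental coweights of the absolute simple roots above $\alpha$. These define a $\mathbb Q$-homomorphism from $R_{F_\alpha/\mathbb Q}\mathbb G_m$ to the center of $L_P$. It acts on $V$ by
$$u\mapsto\prod_{\tau:F_\alpha\to\mathbb C}\tau(u)^{-nk_\tau},\qquad k_\tau\in\mathbb Z_{\ge0},\quad\sum_\tau k_\tau=k_\alpha .$$
A subgroup of finite index in the units of $F_\alpha$ maps into the fundamental group of $M_P$. By (3.3.2, i), $H^\bullet(M_P;V)\ne0$. Central elements act trivially on group cohomology, so the character is trivial on that subgroup.

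By the theorem of Artin and Weil on such characters [W], $k_\tau+k_{\bar\tau}$ is independent of $\tau$. Moreover $k_\tau$ itself is independent of $\tau$ unless $F_\alpha$ contains a CM field. Since $k_\alpha>0$, we get $k_\alpha\ge[F_\alpha:\mathbb Q]/e_\alpha$, that is,
$$c_\alpha/k_\alpha\le e_\alpha b_\alpha .$$
Thus $p(\Gamma)\le b(G)$.

For an arbitrary arithmetic group, apply Theorem 1 to a small normal subgroup of finite index and take invariants of the finite quotient. This proves Theorem 2 (i).

In the rest of this section $G=R_{F/\mathbb Q}G_1$, with $G_1$ split and almost simple. We may take $G_1$ simply connected. Roots, Weyl group and $\rho=\frac12\sum b_\alpha\alpha$ now refer to $G_1$, and $d=[F:\mathbb Q]$. An obstruction persists on passing to a subgroup of finite index. It remains to find, for one small group, an obstruction that attains $b(G)$.

**(5.2)** *Fields containing a CM field.* Let $\Phi$ be the set of embeddings of $F$ above a CM type of a CM subfield. Divide $\Delta$ into two sets, each consisting of mutually orthogonal roots. Let $w'$ and $w''$ be the products of the corresponding reflections.

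Take for $P$ a Borel subgroup. Let $V$ be the Kostant character given by $w'$ at the embeddings in $\Phi$ and by $w''$ at the others. Then $k_\alpha=d/2$ for every $\alpha$. The weight of $V$ is
$$\frac d2\Big(2\rho-\sum_{\alpha\in\Delta}\alpha\Big).$$
It is dominant, because $\langle\sum\alpha,\beta^\vee\rangle\le2$ for every simple root $\beta$.

For a unit $u$ of $F$, the number $\prod_{\tau\in\Phi}\tau(u)$ is an algebraic integer all of whose conjugates have absolute value 1. It is therefore a root of unity. By neatness, $V$ is a trivial local system on the compact torus $M_P$, and its constant sections are harmonic. So $(P,V)$ is an obstruction with $c_\alpha/k_\alpha=2b_\alpha$ for all $\alpha$. In this case $p(\Gamma)=b(G)$ for every small $\Gamma$.

**(5.3)** *The remaining fields.* If $G_1$ has rank one, then $b(G)=1$ and there is nothing to prove. Otherwise choose $\alpha$ with $b_\alpha$ largest. Write $\varpi_\beta$ for the fundamental coweights.

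For each connected component of $\Delta\setminus\{\alpha\}$, let $\gamma_i$ be the sum of its simple roots. This is a root. Put
$$\beta_i=s_\alpha\gamma_i=\gamma_i+n_i\alpha,\qquad n_i>0.$$
The $\beta_i$ are mutually orthogonal, and the only roots in their span are the $\pm\beta_i$. Their supports cover $\Delta$, and they all vanish on $s_\alpha\varpi_\alpha$.

Let $\nu_0$ be the projection of $\rho$ to the orthogonal complement of the $\beta_i$. Choose a generic point $y$ of that complement close to $\nu_0$. The $\beta_i$, together with the roots positive on $y$, form a positive system. Let $w$ carry it to the standard one.

The $w\beta_i$ are then simple roots. They define a standard parabolic subgroup $P$ whose Levi quotient has derived group a product of copies of $SL_2$. Since $\langle w\rho,w\beta_i\rangle>0$, the element $w$ is a Kostant representative for $P$. Let $V$ be the constituent given by $w$ at every embedding of $F$. Its weight is $d\nu$, where $\nu=w\nu_0$ is dominant.

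All $k_\beta$ with $\beta\in\Delta_P$ are positive. Indeed, $k_\beta=d\langle\rho-w\rho,\varpi_\beta\rangle$ vanishes only if $w$ fixes $\varpi_\beta$. In that case every $\beta_i$ would vanish on $\varpi_\beta$, whereas their supports cover $\Delta$.

Let $s$ be the largest of the ratios $\nu_\beta/\rho_\beta$, $\beta\in\Delta_P$. Then
$$s\rho-\nu=s(\rho-\rho_P)+(s\rho_P-\nu)$$
is a non-negative combination of simple roots. Using also the dominance of $\nu$, we obtain
$$\frac{s\,b_\alpha}2\ \ge\ \langle\nu,\varpi_\alpha\rangle\ \ge\ \langle\nu_0,s_\alpha\varpi_\alpha\rangle=\langle\rho,s_\alpha\varpi_\alpha\rangle=\frac{b_\alpha}2-1 .$$
Hence $\max_{\beta\in\Delta_P}c_\beta/k_\beta=2/(1-s)\ge b_\alpha$.

It remains to produce a harmonic form on $M_P$. We use dihedral cusp forms, following [LS] and [Cl]. The tensor factor of $V$ belonging to one copy of $R_{F/\mathbb Q}SL_2$ is $\bigotimes_\tau\operatorname{Sym}^m$ for some $m\ge0$. Let $F'$ be an imaginary quadratic field; it is not contained in $F$. Take a Hecke character of $F'$ of infinity type $(z/|z|)^{m+1}$, and compose it with the norm from $FF'$. The result is not invariant under $\operatorname{Gal}(FF'/F)$, so its automorphic induction to $GL_2$ over $F$ is cuspidal [JL, §12].

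At a real place this representation is the discrete series of weight $m+2$. At a complex place it is the principal series with characters $(z/|z|)^{\pm(m+1)}$. It therefore has cohomology with coefficients in $\bigotimes_\tau\operatorname{Sym}^m$. This gives a non-zero cuspidal harmonic form for some congruence subgroup of $SL_2(F)$.

The connected center of $L_P$ acts on $V$ through norms, so its neat arithmetic subgroups act trivially. Multiply one of them by the congruence subgroups just found. By Chevalley's theorem for the abelianization of $L_P$, the product contains a congruence subgroup of $L_P$. At sufficiently deep level, then, $M_P$ finitely covers the product of a compact torus and the corresponding quotients for $SL_2$. The product of our harmonic forms pulls back to a non-zero element of $\mathcal H(M_P;V)$.

Thus $(P,V)$ is an obstruction and $p(\Gamma)\ge b_\alpha=b(G)$. With (5.1), this proves Theorem 2. $\square$

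## References

[B] Borel, A., *Stable real cohomology of arithmetic groups II*. In: Manifolds and Lie Groups, Progr. Math. **14** (1981), 21–55.

[BC] Borel, A., Casselman, W., *$L^2$-cohomology of locally symmetric manifolds of finite volume*. Duke Math. J. **50** (1983), 625–647.

[BG] Borel, A., Garland, H., *Laplacian and the discrete spectrum of an arithmetic group*. Amer. J. Math. **105** (1983), 309–335.

[BL] Bernstein, J., Lapid, E., *On the meromorphic continuation of Eisenstein series*. J. Amer. Math. Soc. **37** (2024), 187–234.

[BW] Borel, A., Wallach, N., Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups, 2nd ed. Amer. Math. Soc., 2000.

[Ch] Chevalley, C., *Deux théorèmes d'arithmétique*. J. Math. Soc. Japan **3** (1951), 36–44.

[Cl] Clozel, L., *On the cuspidal cohomology of arithmetic subgroups of $SL(2n)$ and the first Betti number of arithmetic 3-manifolds*. Duke Math. J. **55** (1987), 475–486.

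[F] Franke, J., *Harmonic analysis in weighted $L_2$-spaces*. Ann. Sci. École Norm. Sup. **31** (1998), 181–279.

[GHM] Goresky, M., Harder, G., MacPherson, R., *Weighted cohomology*. Invent. Math. **116** (1994), 139–213.

[Gr] Grobner, H., *A cohomological injectivity result for the residual automorphic spectrum of $GL_n$*. Pacific J. Math. **268** (2014), 33–46.

[GT] Gol'dshtein, V., Troyanov, M., *Sobolev inequalities for differential forms and $L_{q,p}$-cohomology*. J. Geom. Anal. **16** (2006), 597–631.

[H] Harder, G., *Eisenstein cohomology of arithmetic groups. The case $GL_2$*. Invent. Math. **89** (1987), 37–118.

[JL] Jacquet, H., Langlands, R., Automorphic Forms on $GL(2)$. Springer LNM **114**, 1970.

[La] Langlands, R., On the Functional Equations Satisfied by Eisenstein Series. Springer LNM **544**, 1976.

[LS] Labesse, J.-P., Schwermer, J., *On liftings and cusp cohomology of arithmetic groups*. Invent. Math. **83** (1986), 383–401.

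[MW] Mœglin, C., Waldspurger, J.-L., Spectral Decomposition and Eisenstein Series. Cambridge Univ. Press, 1995.

[N] Nair, A., *Weighted cohomology of arithmetic groups*. Ann. of Math. **150** (1999), 1–31.

[RS] Rohlfs, J., Speh, B., *Pseudo Eisenstein forms and the cohomology of arithmetic groups III: residual cohomology classes*. In: On Certain $L$-Functions, Clay Math. Proc. **13** (2011), 501–523.

[S1] Saper, L., *$\mathcal L$-modules and micro-support*. arXiv:math/0112251.

[S2] Saper, L., *$\mathcal L$-modules are mixed*. arXiv:2604.07719.

[SR] Salamanca-Riba, S., *On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case*. Duke Math. J. **96** (1999), 521–546.

[SV] Speh, B., Vogan, D., *Reducibility of generalized principal series representations*. Acta Math. **145** (1980), 227–299.

[V] Vogan, D., Representations of Real Reductive Lie Groups. Birkhäuser, 1981.

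[VZ] Vogan, D., Zuckerman, G., *Unitary representations with non-zero cohomology*. Compositio Math. **53** (1984), 51–90.

[W] Weil, A., *On a certain type of characters of the idèle-class group of an algebraic number-field*. Proc. Int. Symp. on Algebraic Number Theory, Tokyo–Nikko (1955), 1–7.

[Z1] Zucker, S., *$L_2$-cohomology of warped products and arithmetic groups*. Invent. Math. **70** (1982), 169–218.

[Z2] Zucker, S., *$L^p$-cohomology and Satake compactifications*. In: Prospects in Complex Geometry, Springer LNM **1468** (1991), 317–339.

[Z3] Zucker, S., *On the reductive Borel–Serre compactification: $L^p$-cohomology of arithmetic groups (for large $p$)*. Amer. J. Math. **123** (2001), 951–984; arXiv:0704.1335.
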